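\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\normT}[1]{\left\lVert #1\right\rVert_{\T}}
\newcommand{\vct}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\title[A short proof of the doubled Gordon threshold]{A short proof of the doubled Gordon threshold at completely resonant phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_{v,\alpha,\theta}$ be a one-frequency quasiperiodic Schr\"odinger
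operator with an even $C^2$ sampling function and with
$2\theta\in\alpha\Z+\Z$. Liu recently proved that $E$ is not an eigenvalue
when the Lyapunov exponent $L(E)$ is less than twice the resonance exponent
$\beta(\alpha)$ of the frequency. We give a short, self-contained proof. The
two Cayley--Hamilton relations behind Gordon's three-block lemma remain true,
up to an error of second order, if the trace is replaced by a symmetric
matrix. One inner product then eliminates this matrix. The same computation
covers every completely resonant phase and every solution, and it uses
neither the simplicity of eigenvalues nor the parity of eigenfunctions.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\T=\R/\Z$, let $\alpha$ be irrational, and let $v\colon\T\to\R$. This
note concerns the eigenvalues of the operator on $\ell^2(\Z)$ given by
\begin{equation*}
 (H_{v,\alpha,\theta}u)(n)=u(n+1)+u(n-1)+v(\theta+n\alpha)u(n).
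\end{equation*}
Two exponents enter the result. The first depends only on the frequency:
\[
 \beta(\alpha)=\limsup_{q\to\infty}\frac{-\log\normT{q\alpha}}{q}\in[0,\infty],
 \qquad \normT{x}=\dist(x,\Z).
\]
The second is the Lyapunov exponent at an energy $E\in\R$,
\[
 L(E)=\lim_{n\to\infty}\frac1n\int_\T\log\|A_n(x)\|\,dx\ \geq 0,
\]
where $A_0=I$ and
\[
 A_n(x)=A(x+(n-1)\alpha)\cdots A(x+\alpha)A(x),
 \qquad
 A(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix}.
\]
The phases with $2\theta\in\alpha\Z+\Z$ are known as completely resonant.
For even $v$, they give a potential with an exact reflection symmetry.

Our purpose is to give a simpler proof of the following theorem of Liu
\cite[Theorem~1.1]{Liu26}.

\begin{theorem}\label{thm:main}
Let $\alpha$ be irrational, let $v\in C^2(\T,\R)$ be even, and let
$2\theta\in\alpha\Z+\Z$. If $L(E)<2\beta(\alpha)$, then $u=0$ is the only
solution of $H_{v,\alpha,\theta}u=Eu$ in $\ell^2(\Z)$.
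\end{theorem}

\subsection{Three blocks and a reflection}

Suppose first that the potential repeats exactly on three consecutive blocks
of length $q$, and let $\tau$ be the trace of their common transfer matrix.
By the Cayley--Hamilton theorem, the two-component vectors $U(n)$ attached
to a solution satisfy
\begin{equation}\label{eq:classical}
 U(q)+U(-q)=\tau U(0),
 \qquad
 U(2q)+U(0)=\tau U(q).
\end{equation}
Whatever $\tau$ is, the vectors $U(\pm q)$ and $U(2q)$ cannot all be much
smaller than $U(0)$. This is the three-block form of Gordon's argument
\cite{Gor76}; see \cite{Sim82,Dam00} for expositions.

For a quasiperiodic potential, the three transfer matrices $T_-,T_0,T_+$
agree only up to an error of about $\normT{q\alpha}e^{L(E)q}$. This leads to
the condition $L(E)<\beta(\alpha)$ of Avila, You and Zhou \cite{AYZ17}; a
proof by Wronskians is given in \cite{Liu25b}. Approximate reflections also
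exclude eigenvalues, as shown by Jitomirskaya and Simon \cite{JS94} and, in
sharp form, by Jitomirskaya and Liu \cite{JL24}. At a completely resonant
phase their criterion again asks for $L(E)<\beta(\alpha)$.

Liu \cite{Liu26} doubled the threshold by observing that the second
difference
\[
 \Gamma=T_++T_--2T_0
\]
is bounded by about $\normT{q\alpha}^2e^{L(E)q}$, and by applying it to
$U(q)$. His proof, the only earlier one that we know, treats reflection about
a site and reflection about a bond separately. In each case it uses the
simplicity of eigenvalues to make the eigenfunction even or odd. The four
resulting cases are settled by computations with matrix entries, two of which
carry an additional error term.

We replace these four computations by a version of \eqref{eq:classical}. In
suitable coordinates, every solution satisfies
\begin{equation}\label{eq:new}
 U(q)+U(-q)=KU(0),
 \qquad
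 U(2q)+U(0)=(K+\Gamma)U(q),
\end{equation}
where $K$ is a \emph{symmetric matrix}. No bound on $K$ is needed. If we take
the inner product of the second relation with $U(0)$, then $K$ moves onto
$U(0)$, and the first relation removes it. The theorem follows at once.

We take from \cite{Liu26} the second difference, its use at the site $q$, and
the idea of making the reflection diagonal. What we add is \eqref{eq:new} and
the elimination of $K$. We also let the change of coordinates depend on the
phase. This makes the reflection identity exact for sites as well as for
bonds, so the additional error term does not arise.

\subsection{The almost Mathieu operator}

Write $H_{\lambda,\alpha,\theta}$ for the operator with
$v(x)=2\lambda\cos 2\pi x$, and let $|\lambda|>1$. Then $L(E)=\log|\lambda|$
on the spectrum \cite{BJ02}. By the Ishii--Pastur theorem and the phase
independence of the absolutely continuous spectrum \cite{LS99}, there is no
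absolutely continuous spectrum at any phase. So, as in \cite{Liu26},
Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Let $\alpha$ be irrational and $2\theta\in\alpha\Z+\Z$. For
$1<|\lambda|<e^{2\beta(\alpha)}$, the spectrum of $H_{\lambda,\alpha,\theta}$
is purely singular continuous.
\end{corollary}

This is one half of a conjecture of Avila and Jitomirskaya \cite{AJ09}. The
other half, Anderson localization for $|\lambda|>e^{2\beta(\alpha)}$, is
proved in \cite{Liu25a}.

\section{Basics}

From now on $v,\alpha,\theta,E$ are as in Theorem~\ref{thm:main}. By a
\emph{solution} we mean a sequence $u\colon\Z\to\R$ with
$H_{v,\alpha,\theta}u=Eu$. Real sequences suffice, since we may take real and
imaginary parts. Every solution satisfies
\begin{equation}\label{eq:transfer}
 \vct{u(n+q)}{u(n+q-1)}=A_q(\theta+n\alpha)\vct{u(n)}{u(n-1)},
 \qquad n\in\Z,\quad q\geq0.
\end{equation}
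The letter $C$ denotes constants that do not depend on $n$, $q$, $x$ or $h$.

We need two estimates. The first is a special case of a theorem of Furman
\cite{Fur97}, and the second is a variant of \cite[Lemma~2.2]{Liu26}. We
prove both.

\begin{lemma}\label{lem:growth}
If $\rho>L(E)$, then $\|A_n(x)\|\leq Ce^{\rho n}$ for all $x\in\T$ and
$n\geq0$.
\end{lemma}

\begin{proof}
Choose $N$ with $\int_\T\log\|A_N(x)\|\,dx<\rho N$. Since $N\alpha$ is
irrational, Weyl's equidistribution theorem shows that the averages of the
continuous function $\log\|A_N\|$ along the rotation by $N\alpha$ converge
uniformly to this integral. Hence, for all large $k$ and all $x$,
\[
 \log\|A_{kN}(x)\|\leq\sum_{j=0}^{k-1}\log\|A_N(x+jN\alpha)\|\leq\rho kN.
\]
Adding a bounded number of factors changes only the constant.
\end{proof}

\begin{lemma}\label{lem:second}
Let $G\in C^2(\T,\mathrm{GL}(2,\R))$ and
$B_q(x)=G(x+q\alpha)A_q(x)G(x)^{-1}$. If $\rho>L(E)$, then for all
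$x,h\in\R$ and $q\geq1$,
\[
 \|B_q(x+h)+B_q(x-h)-2B_q(x)\|\leq Cq^2h^2e^{\rho q}.
\]
\end{lemma}

\begin{proof}
The function $B_q$ is a product of $q+2$ factors with uniformly bounded $C^2$
norms. So $B_q''$ is a sum of $(q+2)^2$ products, each having at most two
differentiated factors. Apart from these and the two outer factors, such a
product consists of at most three matrices of the form $A_n(y)$, whose
lengths $n$ add up to at most $q$. Lemma~\ref{lem:growth} now gives
$\sup\|B_q''\|\leq Cq^2e^{\rho q}$. By Taylor's formula, the second
difference has norm at most $h^2\sup\|B_q''\|$.
\end{proof}

\subsection{Choice of the phase and of the scales}

Replacing $\theta$ by $\theta+j\alpha$, $j\in\Z$, only translates the
solutions. We may therefore assume that $2\theta\equiv m\alpha\pmod1$ with
$m\in\{0,1\}$. Since $v$ is even, the potential $V(n)=v(\theta+n\alpha)$ then
satisfies
\begin{equation}\label{eq:symmetry}
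 V(-m-n)=v(-\theta-n\alpha)=V(n),\qquad n\in\Z.
\end{equation}

Fix $\rho$ and $\gamma$ with $L(E)<\rho<2\gamma<2\beta(\alpha)$. Infinitely
many positive integers $q$ satisfy
\begin{equation}\label{eq:scales}
 \normT{q\alpha}\leq e^{-\gamma q}.
\end{equation}
Below, $q\to\infty$ always means along these integers.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The three blocks}

We describe a solution $u$ by discrete analogues of its value and its
derivative at the point $n-m/2$:
\begin{equation}\label{eq:U}
 U(n)=\vct{u(n)+u(n-m)}{u(n+1-m)-u(n-1)}
 =G(\theta+n\alpha)\vct{u(n)}{u(n-1)},
\end{equation}
where
\[
 G(x)=\begin{pmatrix}2&0\\E-v(x)&-2\end{pmatrix}\quad\text{if }m=0,
 \qquad
 G(x)=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\quad\text{if }m=1.
\]
For $m=0$, the second equality in \eqref{eq:U} is the eigenvalue equation at
$n$. All we use about $G$ is that it is $C^2$ and has constant nonzero
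determinant. Thus $u\mapsto U(0)$ is a bijection from the solutions onto
$\R^2$, and the matrices $B_q(x)$ of Lemma~\ref{lem:second} have determinant
one. Put
\[
 T_0=B_q(\theta),\qquad T_\pm=B_q(\theta\pm q\alpha),\qquad
 \Gamma=T_++T_--2T_0.
\]
By \eqref{eq:transfer} and \eqref{eq:U},
\begin{equation}\label{eq:blocks}
 U(0)=T_-U(-q),\qquad U(q)=T_0U(0),\qquad U(2q)=T_+U(q).
\end{equation}
Since $B_q$ is $1$-periodic, Lemma~\ref{lem:second} and \eqref{eq:scales}
give
\begin{equation}\label{eq:Gamma}
 \|\Gamma\|\leq Cq^2e^{(\rho-2\gamma)q}\to0\qquad\text{as }q\to\infty.
\end{equation}

\begin{lemma}\label{lem:reflection}
Let $D=\operatorname{diag}(1,-1)$. Then $T_-^{-1}=DT_0D$.
\end{lemma}

\begin{proof}
If $u$ is a solution, then by \eqref{eq:symmetry} so is
$\tilde u(n)=u(-m-n)$. The first expression in \eqref{eq:U} shows that its
vectors are $\tilde U(n)=DU(-n)$. So $\tilde U(q)=T_0\tilde U(0)$ reads
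$DT_-^{-1}U(0)=T_0DU(0)$, and $U(0)\in\R^2$ is arbitrary.
\end{proof}

\subsection{The three-block identity}

\begin{lemma}\label{lem:identity}
Every solution satisfies
\begin{equation}\label{eq:identity}
 \|U(0)\|^2=\langle U(q),\,U(q)+U(-q)\rangle
 +\langle \Gamma U(q)-U(2q),\,U(0)\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $K=T_0+T_-^{-1}$. By Lemma~\ref{lem:reflection}, $K=T_0+DT_0D$ is
diagonal, hence symmetric. The same lemma gives
$\tr T_-=\tr T_-^{-1}=\tr T_0$. By the Cayley--Hamilton theorem,
$T_0+T_0^{-1}=T_-+T_-^{-1}$, and therefore
\[
 T_++T_0^{-1}=T_++T_-+T_-^{-1}-T_0=K+\Gamma.
\]
With \eqref{eq:blocks}, the definition of $K$ and this identity give the two
relations \eqref{eq:new}:
\[
 U(q)+U(-q)=KU(0),\qquad U(2q)+U(0)=(K+\Gamma)U(q).
\]
Take the inner product of the second one with $U(0)$ and substitute
\[
 \langle KU(q),U(0)\rangle=\langle U(q),KU(0)\rangle
 =\langle U(q),\,U(q)+U(-q)\rangle.\qedhere
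\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in\ell^2(\Z)$ be a solution. As $q\to\infty$, the vectors $U(\pm q)$
and $U(2q)$ tend to zero, and so does $\Gamma$ by \eqref{eq:Gamma}. The right
side of \eqref{eq:identity} therefore tends to zero. Hence $U(0)=0$, and
$u=0$.
\end{proof}

\subsection{Remark}

The identity \eqref{eq:identity} also bounds every solution from below. Let
$\|U(0)\|=1$, and let $\mu$ be the largest of $\|U(-q)\|$, $\|U(q)\|$ and
$\|U(2q)\|$. Then $1\leq2\mu^2+(1+\|\Gamma\|)\mu$. Either $\mu>1/2$ or
$2\mu^2\leq\mu$, and in both cases
\[
 \max\{\|U(-q)\|,\|U(q)\|,\|U(2q)\|\}\geq\frac{1}{2+\|\Gamma\|}.
\]
By \eqref{eq:Gamma}, the right side tends to $1/2$, which is the constant in
the classical three-block lemma \cite{Dam00}. In particular, no nonzero
solution tends to zero at both $+\infty$ and $-\infty$.

\end{document}
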